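# A short proof that the permutation scan test detects a submatrix at the sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arias-Castro and Liu proved that the scan test for an elevated submatrix has the same first-order power when calibrated by permutation as when the null distribution is known. We give a one-page proof that covers both of their permutation schemes at once. The only tail bounds it uses are Markov's and Chebyshev's inequalities. It also removes three hypotheses of their theorem, including a boundedness condition that they considered artificial but could not eliminate.

## 1. Setting

Fix a probability distribution $\nu$ on $\mathbb R$ with mean $0$ and variance $1$, and let $\varphi(\theta)=\int e^{\theta x}\,\nu(dx)$. Assume that $\theta_\star=\sup\{\theta:\varphi(\theta)<\infty\}$ is positive. For $0\le\theta<\theta_\star$ put
$$\nu_\theta(dx)=\frac{e^{\theta x}}{\varphi(\theta)}\,\nu(dx).$$

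Let $\mathcal S$ be the family of sets $I\times J\subset[M]\times[N]$ with $|I|=m$ and $|J|=n$, and write
$$k=mn,\qquad \Lambda=m\log\frac Mm+n\log\frac Nn .$$
For an $M\times N$ matrix $x$ and a set $A$ of cells, define
$$x(A)=\sum_{v\in A}x_v,\qquad \operatorname{scan}(x)=\max_{S\in\mathcal S}x(S).$$

We observe a matrix $X$ with independent entries $X_v\sim\nu_{\theta_v}$. Under the null hypothesis every $\theta_v$ is $0$. Under the alternative there is a set $T\in\mathcal S$ such that $\theta_v\ge\theta_\ddagger$ for $v\in T$ and $\theta_v=0$ for $v\notin T$.

Let $\Pi_1$ be the group of permutations of the cells that preserve each row, and let $\Pi_2$ be the group of all permutations of the cells. Let $\Pi$ be either group, and let $\pi$ be uniform on $\Pi$, independent of everything else. With $x_\pi=(x_{\pi(v)})_v$, the permutation p-value is
$$\mathfrak P(x)=\mathbb P_\pi\big(\operatorname{scan}(x_\pi)\ge\operatorname{scan}(x)\big).$$
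The permutation scan test rejects when $\mathfrak P(X)\le\alpha$. Like any permutation test, it has level at most $\alpha$. The question is its power, so from now on we work under the alternative.

## 2. Previous results and what is new

Butucea and Ingster [4] treated the case where $\nu$ is known. In the regime
$$M,N,m,n\to\infty,\qquad \frac mM,\ \frac nN\to0,\qquad \frac{\log(M\vee N)}{m\wedge n}\to0, \tag{1}$$
their scan test has limiting power $1$ when
$$\liminf\ \theta_\ddagger\sqrt{\frac{k}{2\Lambda}}>1. \tag{2}$$
Under further conditions on the dimensions, they showed that no test improves on the constant $1$. The main theorem of Arias-Castro and Liu says that calibration by permutation attains the same constant.

**Theorem A** ([3, Theorem 2]). *Assume (1), (2) and the following:*

- *(a) $\log^3(M\vee N)/(m\wedge n)\to0$;*
- *(b) either the support of $\nu$ is bounded above, or $\max_v\theta_v\le\bar\theta$ for a fixed $\bar\theta<\theta_\star$;*
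- *(c) if $\Pi=\Pi_1$, then $\varphi(\theta)<\infty$ for some $\theta<0$.*

*Then the permutation scan test has limiting power $1$ at any fixed level $\alpha>0$.*

The proof in [3] follows Arias-Castro, Castro, Tánczos and Wang [2]. It conditions on the data, compares sampling without replacement to sampling with replacement by a theorem of Hoeffding [7], and applies Bernstein's inequality. The resulting bound depends on the largest entry and the largest empirical row variance. Controlling these takes truncation of both tails, a second use of Bernstein's inequality, and separate arguments for the two cases of (b). Only the case $\Pi_1$ is written out.

Liu and Guo [9] extend the theorem to unknown $(m,n)$, by the same method and under the same hypotheses. For interval scans, [2] notes that the bound on the parameters can be avoided by censoring the data, but that changes the test. I know of no proof of Theorem A by a different route.

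We prove the following.

**Theorem 1.** *Let $\Pi$ be $\Pi_1$ or $\Pi_2$. Assume (2) and*
$$\frac mM\to0,\qquad \frac nN\to0,\qquad \frac\Lambda k\to0. \tag{3}$$
*Then there is $\varepsilon>0$ such that $\mathbb P\big(\mathfrak P(X)\le e^{-\varepsilon\Lambda}\big)\to1$, uniformly over the alternative. Since $\Lambda\to\infty$, the permutation scan test has limiting power $1$ at any fixed level $\alpha>0$.*

Condition (1) implies (3), because $\Lambda/k\le 2\log(M\vee N)/(m\wedge n)$. So Theorem 1 contains Theorem A and shows that (a), (b) and (c) are all unnecessary.

The proof rests on two observations.

1. The p-value has an upper bound that is monotone in the planted entries. We may therefore replace every planted parameter by a single small value.
2. If we condition on the permutation instead of the data, the entries remain independent. Their moment generating functions are known exactly, so no empirical maximum or variance appears.

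The ingredients have precedents. The first observation resembles the classical proof that the two-sample permutation test is unbiased [8, Chapter 5]. Studying the permuted statistic under the joint law of the data and the permutation goes back to Hoeffding [6]. Dobriban [5] does so in a general consistency theorem for additive-noise models; that theorem asks for a signal above twice the noise level, so it does not yield (2). The overlap bound in Step 3 below is familiar from second-moment lower bounds [1, 4]. What is new is their combination into a proof of Theorem A, and the removal of (a)–(c).

## 3. Proof of Theorem 1

We use two standard facts about the family $(\nu_\theta)$.

**(F1)** *As $\theta\downarrow0$, we have $\varphi(\theta)=1+\theta^2/2+o(\theta^2)$, and $\nu_\theta$ has mean $(1+o(1))\theta$ and variance $1+o(1)$.*

Indeed, by dominated convergence, $\varphi$ is $C^2$ on $[0,\theta_\star)$, with one-sided derivatives $\varphi'(0)=0$ and $\varphi''(0)=1$. The first two moments of $\nu_\theta$ are $\varphi'(\theta)/\varphi(\theta)$ and $\varphi''(\theta)/\varphi(\theta)$.

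**(F2)** *If $\theta\le\theta'$, then $Z\sim\nu_\theta$ and $Z'\sim\nu_{\theta'}$ can be coupled so that $Z\le Z'$.*

Indeed, $d\nu_{\theta'}/d\nu_\theta$ is nondecreasing. So for each $a$, it is at most $1$ on $(-\infty,a]$ or at least $1$ on $(a,\infty)$. Either way, $\nu_{\theta'}(-\infty,a]\le\nu_\theta(-\infty,a]$. Now apply the two quantile functions to the same uniform variable.

Define $\theta>0$ and $t$ by
$$k\theta^2=(2+6\varepsilon)\Lambda,\qquad \theta t=(2+5\varepsilon)\Lambda .$$
By (2), we can fix $\varepsilon>0$ so small that $\theta\le\theta_\ddagger$ eventually. By (3), $\theta\to0$, so eventually $2\theta<\theta_\star$ as well.

**Step 1: reduction to a weak signal.** Since $\operatorname{scan}(x)\ge x(T)$, we have
$$\mathfrak P(x)\le q(x):=\mathbb P_\pi\Big(\max_{S\in\mathcal S}\,\big[x(\pi S)-x(T)\big]\ge0\Big).$$
For $v\in T$, the coefficient of $x_v$ in $x(\pi S)-x(T)$ is $0$ or $-1$. Hence lowering entries in $T$ cannot decrease $q$.

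Let $Y$ have independent entries, with law $\nu_\theta$ on $T$ and $\nu$ off $T$. By (F2), we can couple it with $X$ so that $Y\le X$ on $T$ and $Y=X$ off $T$. Then $\mathfrak P(X)\le q(X)\le q(Y)$.

On the event $Y(T)\ge t$ we have $q(Y)\le\mathbb P(\operatorname{scan}(Y_\pi)\ge t\mid Y)$. Markov's inequality, applied to this conditional probability, gives
$$\mathbb P\big(\mathfrak P(X)>e^{-\varepsilon\Lambda}\big)\le \mathbb P\big(Y(T)<t\big)+e^{\varepsilon\Lambda}\,\mathbb P\big(\operatorname{scan}(Y_\pi)\ge t\big). \tag{4}$$

**Step 2: the planted sum is large.** By (F1), $\theta Y(T)$ has mean $(2+6\varepsilon+o(1))\Lambda$ and variance $O(\Lambda)$. Since $\theta t=(2+5\varepsilon)\Lambda$, Chebyshev's inequality shows that the first term of (4) is $O(1/\Lambda)$.

**Step 3: the permuted scan is small.** For either group and any set $A$ of cells,
$$\mathbb P(\pi A\subset T)\le(n/N)^{|A|}. \tag{5}$$
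To see this, reveal the images of the cells of $A$ one at a time. Each image is uniform on the unused cells of its *pool*, which is its row for $\Pi_1$ and the whole matrix for $\Pi_2$. At the start, at most a fraction $n/N$ of each pool lies in $T$, and using up cells of $T$ cannot raise that fraction.

Now $\mathbb E e^{\theta Y_v}$ equals $\varphi(\theta)$ for $v\notin T$. For $v\in T$ it equals $\varphi(2\theta)/\varphi(\theta)=(1+r)\varphi(\theta)$, where, by (F1),
$$r:=\frac{\varphi(2\theta)}{\varphi(\theta)^2}-1=(1+o(1))\,\theta^2>0 .$$
Fix $S\in\mathcal S$. Given $\pi$, the sum $Y(\pi S)$ has $k$ independent terms. Conditioning on $\pi$, expanding the product, and using (5) and (F1), we get
$$
\begin{aligned}
\mathbb E\,e^{\theta Y(\pi S)}
&=\varphi(\theta)^k\;\mathbb E\prod_{v\in S}\big(1+r\,\mathbf 1\{\pi(v)\in T\}\big)
=\varphi(\theta)^k\sum_{A\subset S}r^{|A|}\,\mathbb P(\pi A\subset T)\\
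&\le\varphi(\theta)^k\Big(1+\frac{rn}{N}\Big)^k
=e^{(1/2+o(1))k\theta^2}
=e^{(1+3\varepsilon+o(1))\Lambda}.
\end{aligned}
$$
Also, $|\mathcal S|\le(eM/m)^m(eN/n)^n=e^{(1+o(1))\Lambda}$ by (3). By the union bound and Markov's inequality, the second term of (4) is therefore at most
$$e^{\varepsilon\Lambda}\sum_{S\in\mathcal S}e^{-\theta t}\,\mathbb E\,e^{\theta Y(\pi S)}
\le e^{[\varepsilon+1-(2+5\varepsilon)+(1+3\varepsilon)+o(1)]\Lambda}
=e^{-(\varepsilon+o(1))\Lambda}.$$

Both terms of (4) tend to $0$, and neither bound depends on $T$ or on the $\theta_v$. ∎

## 4. Remarks

**Unknown submatrix size.** Condition (3) forces $m,n\to\infty$, and hence $\log(MN)=o(\Lambda)$. Theorem 1 then gives $MN\,\mathfrak P(X)\to0$ in probability. So the test of Liu and Guo [9], which applies a Bonferroni correction over all $MN$ possible sizes, also has limiting power $1$ under (2) and (3) alone.

**The condition $\Lambda/k\to0$ cannot simply be deleted.** Let $\nu$ be uniform on $\{-1,1\}$, and take $m=n$, $N=n^2$ and $M=n^22^n$. Given $\pi$, each row of $X_\pi$ begins with $n$ ones with probability at least $2^{-n}$, independently of the other rows. With probability tending to $1$, at least $m$ rows do so, and then $\operatorname{scan}(X_\pi)=k\ge\operatorname{scan}(X)$. Thus $\mathbb E\,\mathfrak P(X)\to1$, however large $\theta_\ddagger$ is.

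**No centering is needed.** The proof in the arXiv version of [3] begins by centering the rows, on the grounds that this leaves the test unchanged. Centering can in fact change the p-value. Take rows $(1,0)$, $(1,0)$, $(2,2)$, with $m=2$, $n=1$ and $\Pi=\Pi_1$. The p-value is $1$ before centering and $1/2$ after. The proof above applies directly to the uncentered statistic for which Theorem A is stated.

## Appendix: the rank scan

Theorem 3 of [3] is a companion result for ranks, stated there without proof. For completeness we prove it here, along the lines indicated in [2, 3]. It is not used above, and no novelty is claimed for the argument.

Let $R_v$ be the rank of $X_v$ within its pool, with ties broken by independent uniform keys attached to the cells. For independent $Z,Z'\sim\nu$, put
$$G(z)=\mathbb P(Z'<z)+\tfrac12\mathbb P(Z'=z),\qquad \Upsilon=\mathbb E[ZG(Z)]=\tfrac14\mathbb E|Z-Z'|>0 .$$

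**Theorem 2.** *Assume (3) and $\liminf\theta_\ddagger\sqrt{k/(2\Lambda)}>1/(2\sqrt3\,\Upsilon)$. Then $\mathfrak P(R)\to0$ in probability, for either group.*

*Proof.* Define $\theta>0$ by $6\Upsilon^2k\theta^2=(1+\varepsilon)\Lambda$, with $\varepsilon>0$ so small that $\theta\le\theta_\ddagger$ eventually. Again $\theta\to0$. Let $b\in\{N,MN\}$ be the pool size and put $W_v=(R_v-\frac{b+1}2)/b$. Then $\mathfrak P(R)=\mathfrak P(W)$. Since comparisons within $T$ cancel,
$$W(T)=\frac1b\sum_{(v,w)}\Big(\mathbf 1\{R_v>R_w\}-\frac12\Big),$$
where the sum runs over the $(1-o(1))kb$ pairs with $v\in T$ and $w\notin T$ in the same pool.

By (F2), each summand has mean at least $\int G\,d\nu_\theta-\frac12$. This quantity vanishes at $\theta=0$ and has right derivative $\Upsilon$ there, so it equals $(\Upsilon+o(1))\theta$. Summands that share no cell are independent, and each summand shares a cell with at most $b$ summands. Hence $\operatorname{Var}W(T)\le k=o(k^2\theta^2)$, and Chebyshev's inequality gives $W(T)\ge(\Upsilon-o_{\mathbb P}(1))k\theta$.

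Hoeffding [7, Theorem 4] proved that the expectation of a continuous convex function of a sample sum from a finite population is no larger for sampling without replacement than for sampling with replacement. Apply this in each pool, and use $u\le\sinh u\le ue^{u^2/6}$ for $u\ge0$. For $\lambda>0$ and $S\in\mathcal S$ we get
$$\mathbb E_\pi\,e^{\lambda W(\pi S)}\le\Big(\frac{\sinh(\lambda/2)}{b\sinh(\lambda/(2b))}\Big)^k\le e^{k\lambda^2/24}.$$
When $W(T)>0$, the union bound and Markov's inequality with $\lambda=12W(T)/k$ yield
$$\mathfrak P(W)\le|\mathcal S|\,e^{-6W(T)^2/k}\le e^{-(\varepsilon-o_{\mathbb P}(1))\Lambda}.\qquad∎$$
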